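# The oriented radius of mixed graphs is 5r²/4 + O(r)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let f(r) be the largest oriented radius of a strongly connected bridgeless mixed graph of radius r. Chung, Garey and Tarjan began the study of f in 1985. Babu, Benson and Rajendraprasad proved r² + 3r − 1 ≤ f(r) ≤ 3r²/2 + r + 1 and conjectured that f(r) = r² + O(r). We disprove the conjecture and show that f(r) = 5r²/4 + O(r), with matching bounds in terms of edge girth. We also show that the exponential bound of Chvátal and Thomassen (1978) for turning short cycles into short directed cycles is exact for every cycle length.

## 1. Introduction

A *mixed graph* is a finite loopless multigraph in which some edges, called *arcs*, are directed. Paths and cycles must respect the arcs and may not repeat an edge. The eccentricity of u is the maximum of d(u,v) and d(v,u) over all v. The *radius* is the least eccentricity.

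An *orientation* directs the remaining edges. A strongly connected orientation exists exactly when the mixed graph is strongly connected and bridgeless [3]. We call such a graph *orientable*. Its *oriented radius* is the least radius of an orientation. Let f(r) be the largest oriented radius of an orientable mixed graph of radius r.

**Previous results.** For undirected graphs, Chvátal and Thomassen [5] showed that the corresponding maximum is r² + r. The undirected diameter problem was recently settled asymptotically (see [1]). For mixed graphs, Chung, Garey and Tarjan [4] proved f(r) ≤ 4r² + 4r. The best previous bounds are

$$r^2+3r-1\le f(r)\le \tfrac32r^2+r+1,$$

due to Babu, Benson and Rajendraprasad [2], with a correction to the proof in [9]. It is conjectured in [2] that f(r) = r² + O(r).

**Theorem 1.** For every r ≥ 1,

$$\tfrac54r^2+\tfrac54r-\tfrac12\ \le\ f(r)\ \le\ \tfrac54r^2+\tfrac{15}2r+\tfrac{13}4 .$$

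Consequently an orientable mixed graph of diameter d has an orientation of diameter at most 5d²/2 + O(d). This improves the bound 3d² + 2d + 2 of [2] for large d.

Following Lin and You [10], we refine the problem by the *edge girth*, the least g such that every edge lies on a cycle of length at most g. Let f(r,g) be the maximum defining f(r), restricted to edge girth at most g. Thus f(r) = f(r,∞). Put

$$\sigma(r,g)=\sum_{j=1}^r\min\{2j,g-1\}.$$

The known upper bounds are σ(r,g) for undirected graphs [7] and (3/2)σ(r,g) + O(r) for mixed graphs [2].

**Theorem 2.** For r ≥ 1 and 5 ≤ g ≤ ∞, we have f(r,g) = (5/4)σ(r,g) + O(r), with an absolute implied constant.

Edge girth also controls directed distances between adjacent vertices. Chvátal and Thomassen [5] proved that every simple graph has an orientation in which each edge on a k-cycle lies on a directed cycle of length at most

$$h(k)=(k-2)2^{\lfloor (k-1)/2\rfloor}+2 .$$

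This bound is still in use, for instance in [10]. I know of no improvement of it, and of no earlier proof that exponential growth is necessary.

**Theorem 3.** For every k ≥ 3 there is a simple undirected graph of girth k and edge girth k, every orientation of which has an edge on no directed cycle shorter than h(k).

**Method and credit.** Besides stratifying by edge girth, Lin and You [10] classify vertices by a pair of distances and orient one side outwards and the other inwards. They treat leftover vertices by two-colouring a spanning forest, the R–S orientation, which goes back to [8]. Our use of the pair (d(u,v), d(v,u)) resembles their classification, and Step 1 in Section 4 resembles the R–S orientation. Growing an oriented core by ears comes from [5], and alternating two mirror-image procedures comes from [2].

In [2], each distance layer costs one ear length in one direction and two in the other. Our main point is that two consecutive layers together cost only two and three, and that this total of five is unavoidable.

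## 2. The lower bound in Theorems 1 and 2

A *lane* of length m from p to q is a path of m edges with new inner vertices. A middle edge is directed towards q, and the other edges are undirected. Each vertex of the lane is joined to an end by an undirected path of length at most ⌊m/2⌋.

For k ≥ 5, define a block with root u as follows, with indices modulo 3.

- Join u to y₁, y₂, y₃ by undirected edges.
- For each j, add a lane of length k − 2 from $y_j$ to $y_{j+1}$.
- For each j, add vertices $x_j,z_j,x'_j$ and undirected edges $y_jx_j$, $y_{j+1}z_j$, $y_{j+1}x'_j$. Add lanes of length k − 4 from $x_j$ to $z_j$ and from $z_j$ to $x'_j$.

The last item adapts the gadget of [2] by splitting its root. The block is orientable and has edge girth at most k, and u has eccentricity at most ⌊k/2⌋.

**Lemma 4.** In every strongly connected orientation of the block, one of the six vertices $x_j,x'_j$, say x, satisfies d(u,x) + d(x,u) ≥ 5k − 10.

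*Proof.* Vertices of degree two force every lane to be a directed path. They also force $y_j\to x_j$ and $x'_j\to y_{j+1}$. So the part added for index j can be crossed only from $y_j$ to $y_{j+1}$, and crossing it takes at least k − 2 steps.

Either exactly one edge leaves u, or exactly one enters u. Rotate the indices so that this edge is u → y₁ in the first case and y₃ → u in the second. In the first case, going from u to y₃ needs two crossings and going from y₁ to u needs one. In the second case these numbers are exchanged. Hence

$$d(u,y_3)+d(y_1,u)\ge 2+3(k-2).$$

If y₁ → z₃, take x = x₃. If z₃ → y₁, take x = x′₃. In both cases a closed walk from u through x must pass from y₃ to y₁ along y₃x₃, both short lanes, and x′₃y₁. This adds 2 + 2(k − 4) steps. ∎

Fix g with 5 ≤ g ≤ ∞. Let Q₀ be a single root. Let Q₁ be a root joined by undirected edges to the vertices of a directed triangle. For r ≥ 2, form $Q_r$ from the block with k = min{g, 2r+1} by attaching a copy of $Q_{r-2}$, by its root, at each $x_j$ and $x'_j$. Then $Q_r$ is orientable, its edge girth is at most g, and its root u has eccentricity r.

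Let $R_r$ be the minimum, over strongly connected orientations of $Q_r$, of $\max_v(d(u,v)+d(v,u))$. We have R₀ = 0, and the two cases in the proof above give R₁ ≥ 4. Distances add across cut vertices, so

$$R_r\ge R_{r-2}+5\min\{2r,g-1\}-5 .$$

Thus $R_r\ge\frac52\sigma(r,g)-O(r)$. For g = ∞ we get $R_r\ge\frac52(r^2+r)-1$.

Identify the roots of two copies of $Q_r$. Every path between the copies passes through the common root. Hence the resulting graph has radius r, and each of its orientations has radius at least $R_r/2$. This proves both lower bounds.

## 3. Cores, ears and gates

Let G be orientable, and let u have eccentricity r. Put

$$a(v)=d(u,v),\quad b(v)=d(v,u),\quad \varphi(v)=a(v)+b(v),\quad V_t=\{v:\varphi(v)\le t\}.$$

For an edge traversable from z to w, put ℓ(zw) = a(z) + 1 + b(w). Note that ℓ(zw) ≤ 2r + 1.

Fix a shortest-path tree out of u and a shortest-path tree into u. The parent of v in either tree has φ-value at most φ(v). The parent edge, traversed as that tree traverses it, has ℓ-value φ(v).

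Call v ≠ u *pinched* if it has the same parent edge e(v) in both trees. Its parent p(v) then satisfies φ(p(v)) = φ(v) − 2. The edges e(v) are the only edges that the two trees traverse in opposite directions.

Direct every other tree edge as its tree traverses it, and direct undirected non-tree edges arbitrarily. This preserves a and b. **From now on the only undirected edges are the edges e(v).** Reversing all arcs exchanges the two trees, so every statement below has a dual.

### Cores and ears

A *core* is a set K ∋ u together with an orientation of e(v) for each pinched v ∈ K. We require that p(v) ∈ K for these v, and that the digraph induced on K is strongly connected. The *label* of x ∈ K is (o(x), i(x)), where

$$o(x)=d_K(u,x)-a(x),\qquad i(x)=d_K(x,u)-b(x).$$

We compare labels coordinatewise. They do not increase when the core is extended.

Let P⁺(v) be the part of the out-tree path from u to v that starts at its last vertex in K. Let P⁻(v) be the part of the in-tree path from v to u that ends at its first vertex in K.

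The *ear* of an arc zw is the walk P⁺(z), zw, P⁻(w). Its *out-part* is V(P⁺(z)) ∖ K, and its *in-part* is V(P⁻(w)) ∖ K. A family of ears is *compatible* if no vertex lies in both an out-part and an in-part, whether of the same ear or of different ears.

A compatible family can be *added*: direct each ear forwards and put its vertices into K. The result is a core. If the ear of zw starts at x and ends at x′, then following it gives

$$
\begin{aligned}
o(v)&\le o(x), & i(v)&\le i(x')+\ell(zw)-\varphi(v) &&\text{on the out-part},\\
o(v)&\le o(x)+\ell(zw)-\varphi(v), & i(v)&\le i(x') &&\text{on the in-part}.
\end{aligned}\tag{1}
$$

For example, for v in the out-part, the rest of the ear has length a(z) − a(v) + 1 + b(w) − b(x′).

Suppose K contains all pinched vertices of $V_t$. Then for $v\in V_t$, the paths P⁺(v) and P⁻(v) lie in $V_t$ and consist of arcs. So $K\cup V_t$ is a core. In it, o(v) is at most the o-value of the start of P⁺(v), and i(v) is at most the i-value of the end of P⁻(v). We call this *filling* $V_t$.

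### Gates

A *gate* is a pinched vertex y ∉ K with p(y) ∈ K. Define

$$A(y)=\{v:y\in P^+(v)\},\qquad B(y)=\{v:y\in P^-(v)\}.$$

Both sets contain y and avoid K, and they can only shrink as K grows. The sets A(y) of distinct gates are disjoint, as are the sets B(y). Since a core contains the parents of its pinched vertices, we have:

(∗) The only undirected edge with exactly one end in A(y) is e(y). The same holds for B(y).

An *exit* of y is an arc zw with z ∈ A(y) and w ∉ B(y). It is *clean* if the out-part of its ear lies in B(y). Dually, an *entry* is an arc zw with z ∉ A(y) and w ∈ B(y). It is *clean* if the in-part of its ear lies in A(y).

Two distinct gates are *linked* if an arc goes from the A-set of one to the B-set of the other. Such an arc is an exit of the first gate and an entry of the second.

**Lemma 5.** Let y and y′ be distinct gates.

(a) If v ∈ A(y) ∖ B(y), then y has a clean exit with ℓ ≤ φ(v). Dually, if y has no entry, then B(y) ⊆ A(y).

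(b) If e(y) is not a bridge, then y has an entry or an exit.

(c) Suppose y has an exit and is still a gate of an extension K′ of K, possibly K′ = K. Then y has a clean exit with respect to K′. The same holds for entries.

(d) If some arc goes from A(y) to B(y′), then some such arc has a compatible ear. If v ∈ A(y) ∩ B(y′), then such an arc exists, and its ear can be taken to be P⁺(v′)P⁻(v′) with ℓ = φ(v′) ≤ φ(v).

*Proof.* (a) Follow P⁺(v) from y, and take the first step leaving B(y). It is an arc by (∗), and it has the stated properties.

(b) If A(y) ≠ B(y), apply (a). Otherwise, some edge other than e(y) joins this set to its complement. By (∗) it is an arc, and hence an entry or an exit.

(c) Let A′ ⊆ A(y) and B′ ⊆ B(y) be the sets of y with respect to K′. Follow the ear of the exit zw from y to w. Since w ∉ B′, there is a first step leaving B′. This step is not e(y), so it is an arc. The vertices before it lie outside K′ on an out-tree path from y, so they lie in A′. The step is therefore a clean exit.

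(d) If A(y) ∩ B(y′) is empty, any such arc works. Otherwise take v in this intersection, and follow P⁺(v) from y to its first vertex v′ in B(y′). The last step is an arc by (∗). Its out-part avoids B(y′), and its in-part lies in B(y′). ∎

We use three operations on a set Y of gates.

- **Sink(Y)** applies if the gates of Y are pairwise unlinked and all have entries. Add the ear of one clean entry of each. The in-parts lie in $\bigcup_{y\in Y}A(y)$ and the out-parts avoid this set, so the family is compatible. The ear for y contains y and ends at p(y).
- **Source(Y)** is the dual operation, using clean exits. The ear for y starts at p(y).
- **Match(Y)** repeatedly takes two remaining gates of Y that are linked with respect to the current core, and adds an ear from Lemma 5(d). This ear contains both gates, and it starts and ends at their parents. At the end, the remaining gates of Y are pairwise unlinked.

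## 4. The upper bound in Theorems 1 and 2

Assume that the original graph has edge girth at most g ≤ ∞. For s ∈ {0, 4, 8, …} with s < 2r, put

$$\Lambda=\min\{2r+1,\ s+g+4\},\qquad \lambda=\lambda_s=\Lambda-s-1=\min\{2r-s,\ g+3\}.$$

Let $G_s$ be the graph induced on $V_\Lambda$, with all arcs of ℓ-value greater than Λ deleted. It contains $V_{s+4}$ and both parent edges of each of its non-root vertices. So the constructions of Section 3 apply within $G_s$. The graphs $G_s$ increase with s.

For pinched $y\in V_{s+4}$, the edge e(y) is not a bridge of $G_s$. If Λ = 2r + 1, this holds because $G_s=G$. Otherwise, take a cycle of length at most g through e(y) in the original graph. Its vertices have φ-value, and its steps have ℓ-value, at most φ(p(y)) + g ≤ Λ − 2. Traversing an originally undirected edge the other way raises its ℓ-value by at most 2. So all edges of this cycle lie in $G_s$.

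Call a core K *(s,O,I,δ)-good* if

- $V_s\subseteq K$;
- every label is at most (O,I); and
- every $x\in V_s$ has o(x) ≤ O − δ or i(x) ≤ I − δ.

**Proposition 6.** Every (s,O,I,λ)-good core of $G_s$ extends to an (s+4, O+2λ+4, I+3λ+4, λ)-good core of $G_s$. Dually, it also extends to an (s+4, O+3λ+4, I+2λ+4, λ)-good core.

*Proof.* We work in $G_s$. Every new vertex has φ ≥ s + 1, so the term ℓ − φ in (1) is at most λ. Every pinched vertex of $V_{s+2}$ outside the core is a gate whose parent lies in $V_s$.

**Step 1: first-layer gates with an entry.** Let Y be the set of gates in $V_{s+2}$ that have an entry. Fix a clean entry $z_yw_y$ for each y ∈ Y. In this step, A(·) refers to the initial core. Define π(y) = y′ if $z_y\in A(y')$ with y′ ∈ Y. Then π is a partial map on Y with no fixed point.

We construct a set S ⊆ Y. While some remaining y ∈ Y is not the image of a remaining gate, put y into S and delete it. Also delete π(y), if it is defined and remains. When this process stops, π permutes the remaining gates, and no member of S maps to one of them.

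Write each cycle of this permutation as y₁, …, yₙ with $\pi(y_{j+1})=y_j$. If n is even, put y₂, y₄, …, yₙ into S. If n is odd, put y₅, y₇, …, yₙ into S (none if n = 3), and distinguish two cases.

- (α) Some gate on the cycle has a parent with o ≤ O − λ. Choose the numbering so that this gate is y₁, and put y₂ into S.
- (β) Otherwise all these parents have i ≤ I − λ. Put y₃ into S.

By construction S ∩ π(S) = ∅, so the ears of the entries $z_yw_y$ with y ∈ S are compatible. Add them. They contain all of Y except one gate on each odd cycle, and they avoid the A-sets of these exceptional gates. We add one more ear for each odd cycle, taken with respect to the enlarged core.

In case (α), use the chosen entry of y₃. Its ear ends at p(y₃) and starts at a core vertex of A(y₂). That vertex lies on the ear of y₂, so it has o ≤ o(p(y₁)) + λ ≤ O.

In case (β), use the chosen entry of y₂. Its ear starts at p(y₁). Since the entry was clean, the ear ends at a core vertex of A(y₂). That vertex lies on the ear of y₃, so it has i ≤ i(p(y₃)) + λ ≤ I.

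The out-parts and in-parts of these extra ears lie in distinct A-sets, so they are compatible. We obtain a core K₁ ⊇ Y with all labels at most (O+λ, I+λ).

**Step 2: the other first-layer gates.** Let D be the set of gates in $V_{s+2}$ that remain. Each y ∈ D initially had no entry, so B(y) ⊆ A(y). No ear of Step 1 met A(y). Thus both sets are unchanged, and y still has no entry. Denote these two sets from now on by $A_y$ and $B_y$, and put

$$\mu_y=\min\{\varphi(v):v\in A_y\setminus B_y\},$$

with $\mu_y=\Lambda$ if $A_y=B_y$. In either case $\mu_y\le\Lambda$.

By Lemma 5, y has a clean exit with $\ell\le\mu_y$. Apply Source(D) with these exits. Define

$$D'=\{y\in D:\mu_y>s+4\},\qquad \Omega=\bigcup_{y\in D'}B_y,\qquad \Omega^+=\bigcup_{y\in D'}A_y .$$

The out-part for y lies in $B_y$, and the in-parts avoid every $B_y$. By (1), the core labels are at most

$$(O+\lambda,\ I+\lambda+3)\ \text{ outside }\Omega,\qquad (O,\ I+\lambda+\mu_y-s-1)\ \text{ in }B_y\ \ (y\in D').\tag{2}$$

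For y ∈ D′, the following facts hold for the present core and all its extensions.

- (F1) Each path P⁺(v) lies wholly inside or wholly outside $A_y$. Each path P⁻(v) lies wholly inside or wholly outside $B_y$. This holds because the core contains K₁ and y.
- (F2) Every arc with head in $B_y$ has its tail in $A_y$, because y had no entry.
- (F3) $A_y\cap V_{s+4}=B_y\cap V_{s+4}$, because $\mu_y>s+4$.

Call the sets $B_y$ (y ∈ D′) and the complement of Ω the *regions*. By (F1) and (F3), for $v\in V_{s+4}$ both P⁺(v) and P⁻(v) lie in the region of v. We may therefore fill $V_{s+2}$ and keep (2). Now every pinched vertex of $V_{s+4}$ outside the core is a gate.

**Step 3: cheap ears.** While some $v\in V_{s+4}$ lies in A(y) ∩ B(y′) for distinct current gates y and y′, add the ear P⁺(v′)P⁻(v′) from Lemma 5(d). This ear lies in one region, and its new vertices have ℓ − φ ≤ 1. It starts and ends in $V_{s+2}$, so these costs do not accumulate.

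Call the resulting core K₂, and put O′ = O + 4 and I′ = I + 4. The labels in K₂ are at most

$$(O'+\lambda,\ I'+\lambda)\ \text{ outside }\Omega,\qquad (O',\ I'+\lambda+\mu_y-s-1)\ \text{ in }B_y\ \ (y\in D').\tag{3}$$

Say that a vertex has *out-type* α if o ≤ O′ + αλ, and *in-type* β if i ≤ I′ + βλ. It has *type* (α,β) if both hold. The vertices of K₂ have type (1,1) outside Ω and type (0,2) inside Ω.

**Step 4: the second layer.** Call a gate of K₂ in $V_{s+4}$ *inner* if it lies in Ω, and *outer* otherwise. A gate and its parent lie in the same region. So parents of inner gates have type (0,2), and parents of outer gates have type (1,1). We need two observations.

(i) *If y′ is outer, then A(y′) avoids Ω⁺, and the ear of any exit of y′ ends outside Ω.* The first claim follows from (F3) and (F1). The second then follows from (F2) and (F1).

(ii) *If y′ is inner, then B(y′) ⊆ Ω, and the ear of any entry of y′ starts in Ω⁺. When this ear is added, the vertices of its out-part outside Ω get in-type 2.*

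To prove (ii), let $y'\in B_y$ with y ∈ D′. By (F1), $B(y')\subseteq B_y$. For an entry zw of y′, facts (F2) and (F1) give $P^+(z)\subseteq A_y$. So a vertex v of the out-part outside Ω has $\varphi(v)\ge\mu_y$. The ear ends at $p(y')\in B_y$. By (1) and (3),

$$i(v)\le (I'+\lambda+\mu_y-s-1)+(\Lambda-\mu_y)=I'+2\lambda .$$

Now perform the following operations in order. Each acts on the indicated gates that are still outside the core.

| | Operation | Out-type of start | In-type of end | Type of out-part | Type of in-part |
|---|---|---|---|---|---|
| 1 | Sink(outer gates with no exit) | 1 | 1 | (1,2) | (2,1) |
| 2 | Source(inner gates with no entry) | 0 | 2 | (0,3) | (1,2) |
| 3 | Match(inner gates) | 0 | 2 | (0,3) | (1,2) |
| 4 | Sink(inner gates) | 1 | 2 | (1,3) | (2,2) |
| 5 | Match(outer gates) | 1 | 1 | (1,2) | (2,1) |
| 6 | Source(outer gates) | 1 | 2 | (1,3) | (2,2) |

Operations 1 and 2 apply by Lemma 5(b), since gates with no exit are pairwise unlinked, and so are gates with no entry. The gates in operations 4 and 6 are unlinked because of the preceding Match. They have the required entries or exits by Lemma 5(c), since they were not selected in operations 2 and 1, respectively.

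The last two columns follow from the preceding two by (1). Each start or end is the parent of a gate being treated, with four exceptions.

- *The start in row 1.* Every vertex of K₂ has out-type 1.
- *The end in row 2.* Every core vertex at that time has in-type 2.
- *The start in row 4.* It lies in Ω⁺ by (ii). So far, only the in-parts of row 1 can fail to have out-type 1. These come from clean entries of outer gates, so they avoid Ω⁺ by (i).
- *The end in row 6.* It lies outside Ω by (i). So far, only the out-parts of rows 2–4 can fail to have in-type 2. Those of row 2 come from clean exits of inner gates, so they lie in Ω. Those of rows 3 and 4 have in-type 2 outside Ω by (ii).

All pinched vertices of $V_{s+4}$ are now in the core. Fill $V_{s+4}$. Every core vertex then has type (2,3).

It remains to show that each $x\in V_{s+4}$ has out-type 1 or in-type 2. Consider P⁺(x) and P⁻(x) with respect to K₂. At that time each contained at most one undirected edge, namely e(y) for a gate y. If both contained one, then by Step 3 it was the same edge, traversed in opposite directions. So at least one of these two paths is a directed path in the final core. Every vertex of K₂ has type (1,2), and the claim follows. ∎

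**Completion of the proofs.** The core {u} is (0, λ₀, 0, λ₀)-good. Put n = ⌈r/2⌉, and apply Proposition 6 for s = 0, 4, …, 4(n−1). This is possible because $\lambda_s$ is nonincreasing and the graphs $G_s$ increase.

Each time, add the term $3\lambda_s$ to the smaller of O and I. Then |O − I| ≤ λ₀ throughout. At the end the core contains every vertex, and

$$O+I=\lambda_0+5\sum_{j<n}\lambda_{4j}+8n.$$

So u has eccentricity at most

$$r+\max\{O,I\}\le r+\lambda_0+\tfrac52\sum_{j<n}\lambda_{4j}+4n.\tag{4}$$

We have λ₀ ≤ 2r and $\sum_{j<n}\lambda_{4j}=\frac12\sigma(r,g)+O(r)$, which proves Theorem 2.

For g = ∞, the sum equals 2n(r − n + 1) ≤ (r+1)²/2. Then (4) is at most 3r + 5(r+1)²/4 + 2(r+1), which proves Theorem 1. ∎

## 5. Proof of Theorem 3

We prove a weighted statement in which some *marked* edges stay undirected. Theorem 3 is the case W = 1, since directing the marked edges as well creates no new cycles.

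**Proposition 7.** Let k ≥ 3 and W ≥ 1 be integers, and let

$$L=L(k,W)=2^{\lfloor(k-1)/2\rfloor}(k+W-3)+2.$$

There is a finite simple graph G, with marked edges of weight W and unmarked edges of weight 1, such that:

(a) every edge lies on a k-cycle with exactly one marked edge;

(b) every cycle has at least k edges, and every cycle with no marked edge has at least L edges;

(c) for every orientation of the unmarked edges, some marked edge lies on no cycle of weight less than L in the resulting mixed graph.

We use a theorem of Erdős and Hajnal [6]. For all N ≥ 2, c and L, there is a finite N-uniform hypergraph whose incidence graph has girth greater than 2L, and in which every c-colouring of the vertices leaves a monochromatic hyperedge. Gluing copies along such a hypergraph is a standard device, in the tradition of Tutte and of Nešetřil and Rödl.

*Proof.* Note that L ≥ k. We use induction on k, for all W at once.

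**Base cases k = 3, 4.** Take a wheel with five spokes. Replace each rim edge by a segment of k − 2 edges, exactly one of them marked. A segment has weight ω = k + W − 3, and L = 2ω + 2. Properties (a) and (b) hold, since the unmarked edges form a tree.

In any orientation, two consecutive spokes both enter or both leave the hub. A cycle of the mixed graph through the segment between them is either the rim, or uses two spokes and at least two segments. Its weight is at least min{5ω, 2ω+2} = L.

**Construction for k ≥ 5.** Put m = k − 1 + W and W′ = W + m. Then L(k−2,W′) = L. Let G′ be the graph given by induction for (k−2, W′).

Form H by replacing each marked edge of G′ by a path of three edges. Mark the middle edge, now with weight W, and call the other two edges *spokes*. The spokes form vertex-disjoint induced stars Σ₁, …, Σₚ centred at vertices of G′. A cycle of H with j ≥ 1 marked edges has at least k − 2 + 2j edges. A cycle with none has at least L edges.

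Let d be the largest number of leaves of these stars. Put q = 2d − 1, and let 𝒳 be the family of d-subsets of {1, …, q}. Take an Erdős–Hajnal hypergraph with N = p|𝒳| and $c=2^q$. For each of its vertices, take a *host star* with q numbered edges, also called spokes.

Split each hyperedge F into |𝒳| groups of p vertices, indexed by X ∈ 𝒳. For each group, take a copy $H_{F,X}$ of H. Identify its p stars with substars of the group's p host stars, centre to centre, using only spokes numbered in X. Let G be the union of the copies. Property (a) is inherited from G′.

Let Γ be the incidence graph between copies and host stars. It arises from the incidence graph of the hypergraph by splitting vertices, so its girth exceeds 2L. In particular, two copies share at most one host star, and G is simple.

Map each vertex or edge of G to its host star if it belongs to one, and otherwise to its unique copy. A path with j edges then maps to a walk of at most 2j steps in Γ.

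**Excursions.** An *excursion* from a copy H₀ is a path with fewer than L edges that has distinct ends in H₀, but no edge or inner vertex in H₀. Its ends lie in host stars. They lie in the same host star, since otherwise Γ would have a cycle of length at most 2L through H₀.

Host stars are induced, and a spoke with both ends in H₀ belongs to H₀. So an excursion has at least two edges.

A path with fewer than L edges and both ends in H₀ can therefore be *flattened*: replace each excursion by the one or two spokes joining its ends. The result is a walk in H₀ with no more edges than the path.

For (b), let Z be a cycle with fewer than L edges. It contains a non-spoke edge e, in some copy H₀. Flattening Z − e yields a cycle of H₀ through e that is no longer than Z and whose marked edges all belong to Z. By the bounds for H, this cycle has at least k edges and contains a marked edge. This proves (b).

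*Claim. An excursion between a centre and a leaf has weight at least m − 1. An excursion between two leaves has weight at least m.*

Let T be the host star containing the ends. Follow the excursion from an end y that is a leaf until it next meets T, say at y′. Call this subpath P. Its first edge is marked, because every non-spoke edge at a leaf is marked. The vertex y′ can be the centre only if it is the other end of the excursion.

The first and last edges of P belong to the same copy H₁, since otherwise Γ would have a cycle of length at most 2L through T. Flatten P in H₁ and delete closed subwalks. This gives a path in H₁ that meets T only in y and y′. Close it to a cycle using one or two spokes of T.

If y′ is the centre, this cycle contains a marked edge, so P has at least k − 1 edges. If y′ is a leaf, the cycle contains two marked edges, so P has at least k edges. Since the first edge of P has weight W, the claim follows.

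**Proof of (c).** Orient the unmarked edges, and direct any unused host spokes arbitrarily. Colour each host star by the directions of its q spokes. Some hyperedge F is monochromatic. In its colour pattern, the spokes numbered by some X ∈ 𝒳 have the same direction. Thus in $H_0=H_{F,X}$, either all spokes point towards their centres or all point away.

The unmarked edges of G′ inherit an orientation from H₀. Let e′ be the marked edge of G′ supplied by (c) for this orientation, and let e be its middle edge in H₀. Suppose that e lies on a cycle Z of weight less than L in the mixed graph on G.

Allow the spokes of H₀ to be traversed backwards at cost m − 1. All permitted steps cost their weight. A single spoke then costs at most m − 1, and passing between two leaves of a star costs exactly m. By the claim, flattening Z − e does not increase its cost. Delete closed subwalks and restore e. We obtain a cycle of H₀ through e, of cost less than L, that respects the directions of all unmarked non-spoke edges.

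This cycle is a subdivision of a cycle of G′ through e′. On each subdivided marked edge, it traverses exactly one of the two spokes backwards. That edge therefore costs 1 + W + (m − 1) = W′. So e′ lies on a cycle of weight less than L in the mixed graph on G′, a contradiction. ∎
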